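# The Chow–Witt ring of $B\mathrm{SL}_n^c$ from one Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brazelton and Wendt describing the Chow–Witt ring of the classifying space of quadratically oriented bundles, over any field of characteristic $\ne2$. We treat the twist as an extra variable $u$ with $u^2=1$. The twisted and untwisted Steenrod squares then form a single Koszul differential. Its exactness determines the kernels of the Bockstein maps and all relations among the Bockstein classes. No earlier computation of Witt-sheaf, $\mathbf I$- or Chow–Witt cohomology of a classifying space is used.

## 1. The theorem

Let $k$ be a field of characteristic $\neq2$, let $n\ge1$, and put $m=\lfloor (n-1)/2\rfloor$. Let $B_n$ be the classifying space of
$$G_n=\mathrm{SL}_n^c=\{(g,t)\in \mathrm{GL}_n\times\mathbb G_m:\det g=t^2\}.$$
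This group is an extension of $\mathbb G_m$ by $\mathrm{SL}_n$, hence special, so its Zariski, Nisnevich and étale classifying spaces agree.

The space $B_n$ carries a rank $n$ bundle $E$ and a line bundle $\Theta$ with $\det E=\Theta^{\otimes2}$. Write $c_i$, $p_i$, $e$ for the Chern, Pontryagin and Euler classes of $E$, and put $\theta=c_1(\Theta)$. Classes keep their names under change of coefficients. For $J\subseteq\{1,\dots,m\}$ put
$$c_J=\prod_{j\in J}c_{2j},\qquad P_J=\prod_{j\in J}p_{2j}.$$
We write $J-j$ for $J\setminus\{j\}$ and $\Delta$ for symmetric difference.

Put $\mathrm{Ch}=\mathrm{CH}/2$. For a line bundle $L$, let
$$\rho:H^q(-,\mathbf I^q(L))\to \mathrm{Ch}^q,\qquad \beta_L:\mathrm{Ch}^q\to H^{q+1}(-,\mathbf I^{q+1}(L))$$
be the reduction and Bockstein maps. Let $\partial_L$ be the composite of $\mathrm{CH}\to\mathrm{Ch}$ with $\beta_L$, and put $\mathrm{Sq}^2_L=\mathrm{Sq}^2+c_1(L)$.

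**Theorem** (Brazelton–Wendt [BW, Theorem 1.1], with the statements it refers to written out).

**(a) Chow ring.** We have $\mathrm{CH}^*(B_n)=\mathbb Z[\theta,c_1,\dots,c_n]/(c_1-2\theta)$. Thus $\mathrm{Ch}^*(B_n)=\mathbb F_2[\theta,c_2,\dots,c_n]$, and the possible twists are $L=\mathcal O,\Theta$.

**(b) Pullback square.** The natural maps
$$\widetilde{\mathrm{CH}}{}^q(B_n,L)\longrightarrow H^q(B_n,\mathbf I^q(L))\times_{\mathrm{Ch}^q(B_n)}\ker\partial_L$$
are isomorphisms, compatible with products.

**(c) Kernels.** Let $1\le i\le m$, $\epsilon\in\{0,1\}$ and $J\subseteq\{1,\dots,m\}$.

- The ring $\ker\beta_{\mathcal O}$ is generated by $\theta^2$, $c_{2i}^2$, $c_{2i+1}$, $c_n$ and the $\mathrm{Sq}^2(\theta^\epsilon c_J)$.
- The $(\ker\beta_{\mathcal O})$-module $\ker\beta_\Theta$ is generated by the $\mathrm{Sq}^2_\Theta(c_J)$.
- The group $\ker\partial_L$ is the preimage of $\ker\beta_L$. The ring $\ker\partial_{\mathcal O}$ is generated by $\theta^2$, $c_{2i}^2$, $c_{2i+1}$, $c_n$, one integral lift of each $\mathrm{Sq}^2(\theta^\epsilon c_J)$, and the $2\theta^\epsilon c_J$.

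**(d) $\mathbf I$-cohomology.** The graded-commutative $W(k)$-algebra
$$H=\bigoplus_{q}\ \bigoplus_{L=\mathcal O,\Theta}H^q(B_n,\mathbf I^q(L))$$
is presented by the generators $p_2,p_4,\dots,p_{2m}$, $e$, $\beta_L(c_J)$ and the relations
$$I(k)\,\beta_L(c_J)=0,\qquad \beta_{\mathcal O}(1)=0,\tag{R1}$$
$$e=\beta_{\mathcal O}(c_{n-1})\quad\text{if $n$ is odd},\tag{R2}$$
$$\beta_{\mathcal O}(c_J)\,\beta_L(c_K)=\sum_{j\in J}\beta_{\mathcal O}(c_{2j})\,P_{(J-j)\cap K}\,\beta_L(c_{(J-j)\Delta K}),\tag{R3}$$
$$\beta_\Theta(c_J)\,\beta_\Theta(c_K)=\beta_{\mathcal O}(c_J)\,\beta_{\mathcal O}(c_K)+\beta_\Theta(1)\,P_{J\cap K}\,\beta_\Theta(c_{J\Delta K}).\tag{R4}$$

**(e) Generators.** The total Chow–Witt ring is generated over $GW(k)$ by the following classes, written as pairs using (b):

- the Pontryagin classes $\big(p_{2i},\ c_{2i}^2+2\sum_{j=\max(0,4i-n)}^{2i-1}(-1)^jc_jc_{4i-j}\big)$ for $1\le i\le m$;
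- the Euler class $(e,c_n)$, if $n$ is even;
- the Bockstein classes $\widetilde\beta_L(c_J)=(\beta_L(c_J),z)$, where $z$ is any chosen lift of $\mathrm{Sq}^2_L(c_J)$, and $J\ne\emptyset$ if $L=\mathcal O$;
- the hyperbolic classes $h_L(x)=(0,2x)$ for $x\in\mathrm{CH}^*(B_n)$.

*Remark.* The list for $\ker\partial_{\mathcal O}$ in [BW, §5.3] leaves the lifts unspecified and does not include the $2\theta c_J$. If all lifts are allowed, it is equivalent to ours. With fixed lifts the extra elements can be needed. For $n=3$ and the lift $c_3$ of $\mathrm{Sq}^2c_2$, that list generates in degree 3 only the span of $2\theta^3$, $4\theta c_2$ and $c_3$.

## 2. Earlier work and what is new

The analogous theorems for $\mathrm{SL}_n$ and $\mathrm{GL}_n$ are due to Hornbostel–Wendt [HW] and Wendt [We], following the topological computations of Brown [Br] and Čadek [Ča]. The $\eta$-inverted cohomology of these classifying spaces was studied by Ananyevskiy [An], Levine [Le] and Haution [Ha]. Yang [Ya] expresses Chow–Witt groups through Witt cohomology and $\mathrm{Sq}^2$ when the Milnor–Witt motive splits.

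The only earlier proof of the theorem above that I know is that of [BW]. It uses:

1. the Witt-sheaf cohomology of $B\mathrm{GL}_n$ and of finite Grassmannians, and relations in the $\mathbf I$-cohomology of $B\mathrm{GL}_n$, all from [We];
2. the Künneth theorem for Witt-sheaf cohomology from [HMW];
3. an $\eta$-torsion criterion, to show that $\rho$ is injective on Bockstein classes;
4. separate twisted and untwisted calculations of generators and products;
5. a normal-form and linear-independence argument, after Brown and Čadek, to show that the relations are complete.

The kernels in (c) are then derived from the presentation (d).

**What is new here is the proof.** Its main point is that the twist behaves exactly like one more even Chern class. This puts both twists into one Koszul complex, whose exactness replaces items 3–5. The kernels come first and need no Witt cohomology. Relations (R3) and (R4) become one formula, and they are complete because they contain the Koszul syzygies. Items 1 and 2 are replaced by a short induction on $B_n$ itself.

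The supporting arguments are known, and I include their proofs. Part (a) is proved as in [BW], and (b) is a case of [HW, Proposition 2.11]. The induction in §6 is the classical Gysin argument [MS, §15], used for $\mathrm{GL}_n$ in [We] and alluded to for $\mathrm{SL}_n^c$ in [BW, §7]. The scaling argument for odd Euler classes is from [Le, Lemma 4.3]. Pairing $c_{2i}$ with $c_{2i+1}$ imitates the classical computation of the $\mathrm{Sq}^1$-cohomology of $B\mathrm{SO}(n)$ [BH].

## 3. Standard background

We use the following general facts about smooth $k$-schemes $X$. See [Fa07, Fa08, Mo], or the summaries in [HW, §§2–3] and [We, §2]. Where these sources assume $k$ perfect, the usual limit argument removes the assumption, since $X$ is essentially smooth over the prime field.

**(F1) Coefficients.** We have
$$\mathbf I^q(L)/\mathbf I^{q+1}(L)=\mathbf K^M_q/2,\qquad \mathbf K^{MW}_q(L)=\mathbf I^q(L)\times_{\mathbf K_q^M/2}\mathbf K^M_q,$$
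and $\mathbf I^q=\mathbf W$ for $q\le0$. The cohomology of these sheaves is computed by Gersten complexes. It is unchanged by passing to a torsor under a vector bundle, or by multiplying $L$ by a square. Pullbacks and changes of coefficients respect products. The hyperbolic map is induced by $\mathbf K^M_q\to\mathbf K_q^{MW}(L)$, $a\mapsto(0,2a)$.

**(F2) Gysin sequence.** A rank $r$ bundle $V$ has an Euler class $e(V)\in\widetilde{\mathrm{CH}}{}^r(X,\det V^\vee)$ lifting $c_r(V)$. It is natural for pullbacks and isomorphisms, is multiplicative, and vanishes if $V$ has a nowhere-zero section. For $\mathbf M_*=\mathbf K^{MW}_*$, $\mathbf K^M_*$ or $\mathbf W$, and $L'=L\otimes\det V$, there is a long exact sequence
$$H^{q-r}(X,\mathbf M_{j-r}(L'))\xrightarrow{e(V)}H^q(X,\mathbf M_j(L))\to H^q(V\setminus0,\mathbf M_j(L))\xrightarrow{\delta}H^{q-r+1}(X,\mathbf M_{j-r}(L')).$$
With coefficients $\mathbf W$, the map $\delta$ is linear up to sign over the cohomology of $X$.

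**(F3) Steenrod square.** We have $\rho\beta_L=\mathrm{Sq}^2_L$ ([To03, Theorem 1.1], [AF, Theorem 3.4.1]). The operation $\mathrm{Sq}^2$ is a natural derivation of $\mathrm{Ch}^*$ that squares divisor classes. By the splitting principle,
$$\mathrm{Sq}^2c_i=c_1c_i+(i+1)c_{i+1}.$$

**(F4) Classifying spaces.** In any bounded range of degrees, the cohomology of $BG$ is that of $U/G$. Here $U$ is an open subset of a representation, with free action and with complement of large codimension. The result is independent of $U$ and functorial in $G$ [To99, DM].

We apply (F2) to three triples of a group, a subgroup and a representation:
$$(G,G',V)=(G_n,G_{n-1},E)\ \ (n\ge2),\qquad (G_1,1,\Theta),\qquad(\mathrm{Sp}_{2r},\mathrm{Sp}_{2r-2},k^{2r}).$$
In each case $G/G'=\{(v,f)\in V\times V^\vee:f(v)=1\}$. Forgetting $f$ makes $U/G'$ a torsor under a vector bundle over the complement of the zero section of $V$ on $U/G$. So **in the Gysin sequence on $BG$ we may replace $V\setminus0$ by $BG'$.**

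**Pontryagin classes.** We recall the definition from [HW]. By the Gysin sequence, restriction from $B\mathrm{Sp}_{2r}$ to $B\mathrm{Sp}_{2r-2}$ is bijective on $\widetilde{\mathrm{CH}}{}^q$ and $\mathrm{CH}^q$ for $q\le2r-2$. Hence the Euler class on $B\mathrm{Sp}_{2j}$ extends uniquely to a class $\pi_j$ on every $B\mathrm{Sp}_{2r}$ with $r\ge j$, and $\pi_j$ lifts $c_{2j}$. One sets
$$p_j=\pi_j(E\oplus E^\vee).$$

These classes are compatible with restriction from $B_n$ to $B_{n-1}$, and $p_n=e(E\oplus E^\vee)$. The image of $p_{2i}$ in the Chow ring is $\sum_j(-1)^jc_jc_{4i-j}$, which is the expression in (e). In particular,
$$\rho(p_{2i})=c_{2i}^2,\qquad\rho(e)=c_n.\tag{1}$$

## 4. The Chow ring and the pullback square

**Proof of (a).** The space $B(\mathrm{GL}_n\times\mathbb G_m)$ is approximated by products of a Grassmannian and a projective space, so its Chow ring is $\mathbb Z[c_1,\dots,c_n,\theta]$. Over it, $B_n$ is the complement of the zero section of $\det E\otimes\Theta^{-2}$. Localization therefore divides the Chow ring by $c_1-2\theta$. ∎

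**Proof of (b).** Take cohomology of
$$0\to\mathbf K^{MW}_q(L)\to\mathbf I^q(L)\oplus\mathbf K^M_q\to\mathbf K^M_q/2\to0.$$
It shows that $\widetilde{\mathrm{CH}}{}^q$ maps onto the group of pairs $(a,z)$ with $\rho(a)=z\bmod2$. In such a pair, $z$ automatically lies in $\ker\partial_L$.

The map is injective provided $H^{q-1}(\mathbf K^M_q)\to H^{q-1}(\mathbf K^M_q/2)$ is onto. A class in the latter group is represented by a finite family $f$ of rational functions on subvarieties of codimension $q-1$, with $\operatorname{div}f=2z$ for some cycle $z$. By (a), $\mathrm{CH}^q$ is torsion-free, so $z=\operatorname{div}g$. Then $f/g^2$ is a cocycle lifting the class.

Both projections respect products by (F1). ∎

## 5. The Koszul complex and the kernels

Put
$$A=\mathrm{Ch}^*(B_n)[u]/(u^2-1),\qquad \mathcal W_n=H^*(B_n,\mathbf W)\oplus H^*(B_n,\mathbf W(\Theta)).$$
The variable $u$ records the twist. The two reduction maps combine to a ring homomorphism $\rho:H\to A$, which sends the twisted part into $u\,\mathrm{Ch}^*$. Define
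$$\beta:A\to H,\qquad\beta(a+ub)=\beta_{\mathcal O}(a)+\beta_\Theta(b).$$

The Gersten complexes of $\mathbf I^{q-1}(L)$ and $\mathbf W(L)$ agree in degrees $\ge q-1$, so they have the same $H^q$. The long exact sequences for $\mathbf I^{q+1}(L)\subset\mathbf I^q(L)$ therefore give an exact sequence
$$H\xrightarrow{\ \rho\ }A\xrightarrow{\ \beta\ }H\longrightarrow\mathcal W_n.\tag{2}$$
The last map is a ring homomorphism, so $T=\operatorname{im}\beta$ is an ideal of $H$.

By (F3), $d=\rho\beta$ is the derivation of $A$ that extends $\mathrm{Sq}^2$ and has $du=u\theta$. Set
$$x_0=u,\quad y_0=u\theta,\qquad x_i=c_{2i},\quad y_i=c_{2i+1}\quad(1\le i\le m).$$
Since $c_1=0$ in $A$, we have
$$dx_i=y_i,\qquad dy_i=0\qquad(0\le i\le m),\qquad dc_n=0.$$
Since $\theta=x_0y_0$, we can write
$$A=\mathbb F_2[x_0,\dots,x_m,y_0,\dots,y_m,(c_n)]/(x_0^2-1),$$
where the separate variable $c_n$ is present only for even $n$. So $A$ is free over the polynomial ring
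$$S=\mathbb F_2[x_1^2,\dots,x_m^2,y_0,\dots,y_m,(c_n)],$$
with basis $x_J=\prod_{j\in J}x_j$ for $J\subseteq\{0,\dots,m\}$. The map $d$ is $S$-linear, and
$$dx_J=\sum_{j\in J}y_j\,x_{J-j}.$$

Thus **$(A,d)$ is the Koszul complex of the regular sequence $y_0,\dots,y_m$ in $S$.** It is exact in degrees $|J|>0$, so
$$\ker d=S+dA.\tag{3}$$

**Lemma 1.** We have $\ker\beta=\ker d$. Hence $\rho:T\to dA$ is bijective.

*Proof.* The subring $\operatorname{im}\rho$ contains $dA$, and in particular the $y_i$. By (1) it contains the other generators of $S$. Now (3) and (2) give
$$\ker d\subseteq\operatorname{im}\rho=\ker\beta\subseteq\ker d.\qquad∎$$

**Proof of (c).** Let $Z\subseteq\mathrm{CH}^*(B_n)$ be the subring generated by $\theta^2$, $c_{2i}^2$, $c_{2i+1}$ and $c_n$, and let $\bar Z$ be its image mod 2. The monomials $\theta^\epsilon c_J$ span $\mathrm{CH}^*(B_n)$ over $Z$.

We have $S=\bar Z+y_0\bar Z$ and $y_0\bar Z=d(u\bar Z)$. So Lemma 1 and (3) show that $\ker\beta$ is the subring $\bar Z+dA$. Separating the twists gives
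$$\ker\beta_{\mathcal O}=\bar Z+\sum_{\epsilon,J}\bar Z\,\mathrm{Sq}^2(\theta^\epsilon c_J),\qquad \ker\beta_\Theta=\sum_{\epsilon,J}\bar Z\,\mathrm{Sq}^2_\Theta(\theta^\epsilon c_J).$$
The first two assertions follow, because $\mathrm{Sq}^2_\Theta(\theta c_J)=\mathrm{Sq}^2(c_J)\,\mathrm{Sq}^2_\Theta(1)$. The third follows because the $2\theta^\epsilon c_J$ span $2\,\mathrm{CH}^*(B_n)$ over $Z$. ∎

## 6. Witt-sheaf cohomology

Let $\Pi_n$ be the polynomial ring $W(k)[p_2,p_4,\dots,p_{2m}]$, with the further variable $e$ if $n$ is even.

**Lemma 2.** The natural map $\Pi_n\to\mathcal W_n$ is an isomorphism. For odd $n$, the class $e$ vanishes in $\mathcal W_n$.

*Proof.* All cohomology in this proof has coefficients in $\mathbf W$ or a twist of it.

*Odd Euler classes vanish.* Let $V$ be a bundle of odd rank $r$ on $X$. On $X\times\mathbb G_m$, multiplication by the coordinate $t$ is an automorphism of $V$ with determinant $t^r$. By naturality, $\langle t\rangle e(V)=e(V)$ there. The residue at $t=0$, which is the map $\delta$ for the trivial line bundle, sends $\langle t\rangle$ to $1$ and $1$ to $0$. Applying it gives $e(V)=0$ on $X$.

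We now use induction on $n$. Since $\det E$ is a square, the Gysin sequence of $E$ preserves the twist.

*The case $n=1$.* As $e(\Theta)=0$, the Gysin sequence of $\Theta$ reads
$$0\to H^*(B_1,\mathbf W)\to W(k)\to H^*(B_1,\mathbf W(\Theta))\to0.$$
The first map is a map of $W(k)$-algebras, so it is onto. Hence $\mathcal W_1=W(k)$.

*The case of even $n$.* By induction $\mathcal W_{n-1}$ is generated by Pontryagin classes, so restriction to it is onto. The Gysin sequence becomes
$$0\to\mathcal W_n\xrightarrow{\ e\ }\mathcal W_n\to\mathcal W_{n-1}\to0.$$
Induction on the degree gives $\mathcal W_n=\Pi_{n-1}[e]=\Pi_n$.

For the next step we show that $p_n$ is a unit multiple of $e^2$. The class $e(E^\vee)$ vanishes on $B_{n-1}$, so $e(E^\vee)=\lambda e$ with $\lambda\in W(k)$. The involution $(g,t)\mapsto((g^{\mathsf T})^{-1},t^{-1})$ of $G_n$ exchanges $E$ and $E^\vee$, so $\lambda^2=1$. Hence
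$$p_n=e(E\oplus E^\vee)=\pm\lambda e^2,\qquad\lambda\in W(k)^\times.$$

*The case of odd $n\ge3$.* Let $e'$ be the Euler class on $B_{n-1}$. By the even case, $\mathcal W_{n-1}$ is a free $\Pi_n$-module with basis $1,e'$. In particular, $\Pi_n\to\mathcal W_n$ is injective. As $e=0$, the Gysin sequence becomes
$$0\to\mathcal W_n\to\mathcal W_{n-1}\xrightarrow{\ \delta\ }\mathcal W_n\to0.$$
Since $\delta(1)=0$, we get $\mathcal W_n=\Pi_n\cdot\delta(e')$. But $\delta(e')$ has degree $0$, and the degree $0$ part of $\mathcal W_n\subseteq\mathcal W_{n-1}$ is $W(k)$. So $\mathcal W_n=\Pi_n$. ∎

## 7. The presentation and the generators

**Proof of (d).** For $J\subseteq\{0,\dots,m\}$ put $b_J=\beta(x_J)$, and write $b_j=b_{\{j\}}$. These are exactly the Bockstein generators, and $b_J$ is twisted when $0\in J$. Extend the notation $P_J$ by setting $p_0=1$.

Relations (R3) and (R4) together are equivalent to
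$$b_J\,b_K=\sum_{j\in J}b_j\,P_{(J-j)\cap K}\,b_{(J-j)\Delta K}\qquad\text{whenever }0\notin J\setminus K.\tag{4}$$
For $0\notin J$ this is (R3). For $0\in J\cap K$, the terms with $j\ne0$ sum to $b_{J-0}b_{K-0}$ by (R3), and (4) becomes (R4). Up to the order of the factors, (4) covers every product $b_Jb_K$.

*The relations hold.* Both sides of each relation lie in the ideal $T$; for (R2) this uses Lemma 2 and (2). By Lemma 1 we may check the relations after applying $\rho$. Then (R1) is clear, (R2) becomes $c_n=dc_{n-1}$, and (4) becomes the identity
$$dx_J\,dx_K=d(dx_J\cdot x_K)=\sum_{j\in J}y_j\,x_{(J-j)\cap K}^2\,dx_{(J-j)\Delta K}.$$

*They give a presentation.* Let $R$ be the algebra defined by these generators and relations, and let $\varphi:R\to H$ be the resulting map. Let $N\subseteq R$ be the ideal generated by the $b_J$, so that $\varphi(N)\subseteq T$.

By inspection $R/N=\Pi_n$. The composite $R/N\to H/T\hookrightarrow\mathcal W_n$ is bijective by Lemma 2, so $R/N\cong H/T$. It remains to show that $\varphi:N\to T$ is bijective. By Lemma 1, this means showing that $\rho\varphi:N\to dA$ is bijective.

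The ideal $N$ is killed by $I(k)$, which contains $2$. So signs play no role, and $N$ is an $S$-module on which $x_i^2$, $y_j$ and $c_n$ act as $p_{2i}$, $b_j$ and $e$. Define an $S$-linear map
$$\sigma:A\to N,\qquad\sigma(x_J)=b_J.$$
By (4) its image is an ideal of $R$, so $\sigma$ is onto. Also $\rho\varphi\sigma=d$, since both sides are $S$-linear and agree on the $x_J$.

It therefore suffices to show that $\sigma$ kills $\ker d$. By (3), this $S$-module is spanned by $1$ and the $dx_J$. We have $\sigma(1)=b_\emptyset=0$, and
$$\sigma(dx_J)=\sum_{j\in J}b_j\,b_{J-j}=0.$$
The last equality is (4) for the pair $(J,\emptyset)$ if $0\notin J$, and for the pair $(J-0,\{0\})$ if $0\in J$. ∎

**Proof of (e).** The components of the Pontryagin and Euler classes were identified in §3. The classes $\widetilde\beta_L(c_J)$ exist by (b) and (F3). By (d), the $GW(k)$-algebra generated by these three families maps onto $H$. By (b), the kernel of $\widetilde{\mathrm{CH}}{}^q(B_n,L)\to H^q(B_n,\mathbf I^q(L))$ consists of the pairs $(0,2x)$, which are the hyperbolic classes. ∎
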